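\documentclass[preprint]{elsarticle}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\renewcommand{\L}{\mathcal L}
\newcommand{\fP}{\mathfrak P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\begin{document}

\begin{frontmatter}

\title{On arbitrary families of self-similarities of cut-and-project sets}
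\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all families $\A$ of real $n\times n$ matrices for which some aperiodic cut-and-project set $\Sigma\subset\R^n$ satisfies $A\Sigma\subset\Sigma$ for every $A\in\A$. We construct such a set and give a formula for the minimal dimension of the lattice. The family may be infinite, and its members may be singular, non-diagonalizable and non-commuting. This extends a theorem of Mas\'akov\'a, Maz\'a\v c and Pelantov\'a on one non-singular diagonalizable matrix. We also determine the families that preserve a Meyer set. For one matrix the criterion is read off the Jordan form, whereas for a pair of matrices the problem is algorithmically undecidable.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A cut-and-project set is obtained from a lattice in $\R^s=\R^n\oplus\R^{s-n}$ by keeping the points whose second component lies in a bounded window and projecting them to $\R^n$. These sets go back to Meyer~\cite{Meyer} and are the standard models of quasicrystals, see~\cite{BG}. A linear map $A$ is called a self-similarity of a set $\Sigma$ if $A\Sigma\subset\Sigma$. The familiar quasicrystal models have many self-similarities at once, typically a finite group of rotations together with an inflation.

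For scalings, Meyer~\cite{Meyer} proved that a factor $\eta>1$ occurs for some Meyer set exactly when it is a Pisot or a Salem number; see also Lagarias~\cite{Lagarias}. Bj\"orklund and Hartnick~\cite[Appendix~C]{BH} gave necessary conditions on the eigenvalues of an invertible map preserving a Meyer set. For isometries, Pleasants~\cite{Pleas} showed that every finite group acts on some cut-and-project set. All self-similarities of one pentagonal scheme were described in~\cite{MM}.

Related conditions are known for substitutions. Kwapisz~\cite{Kwapisz} proved a necessary condition of Perron type for the expansion of a self-affine tiling, without assuming diagonalizability. Harriss, Koivusalo and Walton~\cite{HKW} characterized the schemes and windows that give substitutional sets. Bandt and Meyer~\cite{BM} constructed model sets invariant under several affine maps with a common Pisot unit factor.

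The closest work is that of Mas\'akov\'a, Maz\'a\v c and Pelantov\'a~\cite{MMP}. They consider one non-singular matrix $A$ that is diagonalizable over $\C$. They prove that it is a self-similarity of an aperiodic cut-and-project set if and only if its eigenvalues are algebraic integers and every conjugate $\mu$ of an eigenvalue with $|\mu|>1$ has multiplicity at least that of each of its own conjugates, and larger than that of one of them. They also find the minimal dimension $s$. Their final section leaves open the case of a general matrix and the case of a set of matrices. Both are contained in the following question.

\begin{que}\label{q1}
Let $\A$ be any set of real $n\times n$ matrices. When is there a cut-and-project set $\Sigma$, coming from a generic scheme, such that $A\Sigma\subset\Sigma$ for all $A\in\A$? What is the minimal dimension of the lattice?
\end{que}

We answer Question~\ref{q1} in Theorem~\ref{t:main}, with no hypothesis on $\A$. The role of eigenvalues is taken by the indecomposable summands of $\C^n$ under $\A$, and the role of eigenvalues of modulus greater than $1$ by the summands on which $\A$ generates an unbounded semigroup. Two features are absent from the diagonalizable case. The multiplicities of unbounded summands must be divisible by an index of Schur type. Strict inequality between multiplicities is required only for certain summands, which we call essential. As in~\cite{MMP}, we first solve the corresponding problem for schemes (Theorem~\ref{t:scheme}).

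The same method describes the families that preserve a Meyer set (Theorem~\ref{t:meyer}). For one arbitrary matrix it gives explicit conditions on the Jordan blocks (Theorem~\ref{t:jordan}). For several matrices the boundedness condition cannot be replaced by a finite test, since Question~\ref{q1} is undecidable already for pairs (Theorem~\ref{t:undec}).

\section{Preliminaries}

Throughout, $n\geq1$ and $\A\subset\R^{n\times n}$ is a non-empty set. A \emph{representation} over a field $\F\subset\C$ is a finite-dimensional $\F$-vector space $X$ together with linear maps $A_X:X\to X$, one for each $A\in\A$. No relations between these maps are imposed. Homomorphisms are the linear maps that intertwine them. We write $V$ for $\R^n$ with $A_V=A$, $X^*$ for the dual space with the transposed maps, and $X_{\F'}$ for the extension of scalars to a field $\F'\supset\F$. We call $Y$ a \emph{summand} of $X$ if $X\cong Y\oplus Y'$ for some $Y'$.

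A representation $X$ is \emph{bounded}, respectively \emph{finite}, if the set of all products of the maps $A_X$ is bounded, respectively finite. A rational representation is \emph{integral} if all $A_X$ map a common lattice of full rank into itself. Direct sums and subrepresentations of integral representations are integral. An integral representation is bounded if and only if it is finite.

We use the following standard facts, see e.g.~\cite{Lam}.
\begin{itemize}
\item $\Hom(X_{\F'},Y_{\F'})=\Hom(X,Y)\otimes_\F\F'$, because homomorphisms are the solutions of linear equations over $\F$.
\item Every representation is a direct sum of indecomposable ones, which are unique up to isomorphism and order (Krull--Schmidt theorem).
\item Let $N_1,\dots,N_r$ be indecomposable and pairwise non-isomorphic. The endomorphisms of $\bigoplus_jN_j$ none of whose components $N_j\to N_l$ is an isomorphism form a nilpotent ideal, the radical. Each $\End(N_j)/\rad\End(N_j)$ is a division algebra.
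\end{itemize}
A representation $X$ is bounded if and only if all indecomposable summands of $X_\C$ are bounded.

\begin{lem}\label{l:descent}
Let $N,X,Y$ be representations over $\F$, with $N$ indecomposable.
\begin{itemize}
\item[(i)] If $N_\C$ and $X_\C$ have a common non-zero summand, then $N$ is a summand of $X$.
\item[(ii)] If $Y_\C$ is a summand of $X_\C$, then $Y$ is a summand of $X$.
\end{itemize}
\end{lem}

\begin{proof}
If $N$ is not a summand of $X$, then every composition $N\to X\to N$ lies in $\rad\End(N)$. Hence every composition $N_\C\to X_\C\to N_\C$ lies in the complex span of this ideal and is nilpotent. A common summand would give a non-zero idempotent of this form. This proves (i). For (ii), use (i) to split an indecomposable summand of $Y$ off $X$, cancel its complexification by the Krull--Schmidt theorem, and repeat.
\end{proof}

For a complex representation $U$ and a field automorphism $\gamma\in\Aut(\C)$, let $U^\gamma$ be obtained by applying $\gamma$ to the entries of all matrices $A_U$ in some basis. We call $U^\gamma$ an \emph{algebraic conjugate} of $U$.

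\begin{lem}\label{l:class}
Let $N$ be an indecomposable rational representation, and let the division algebra $D=\End(N)/\rad\End(N)$ have dimension $i^2$ over its centre $Z$. Then
\[
N_\C\cong\bigoplus_{U\in\cC}U^{\,i},
\]
where $\cC$ consists of the pairwise non-isomorphic algebraic conjugates of one indecomposable representation.
\end{lem}

\begin{proof}
Modulo a nilpotent ideal, $\End(N_\C)$ is $D\otimes_\Q\C\cong\prod_{\sigma}\C^{i\times i}$, where $\sigma$ runs over the embeddings $Z\to\C$. Lift a decomposition of $1$ into primitive orthogonal idempotents to $\End(N_\C)$. Their images are indecomposable, and two of them are isomorphic exactly when the idempotents come from the same factor. Thus $N_\C\cong\bigoplus_\sigma U_\sigma^{\,i}$. An automorphism $\gamma\in\Aut(\C)$ acts semilinearly on $N_\C$, commutes with all $A_N$, and carries the factor $\sigma$ to the factor $\gamma\sigma$. Hence $U_\sigma^\gamma\cong U_{\gamma\sigma}$. Finally, $\Aut(\C)$ permutes the embeddings transitively.
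\end{proof}

We call $\cC$ the \emph{class} and $i$ the \emph{index} of $N$. By Lemma~\ref{l:descent}, non-isomorphic $N$ have disjoint classes.

A rational representation $X$ is \emph{cogenerated} by $Y$ if it embeds into $Y^a$ for some $a$. Equivalently, every non-zero $x\in X$ has a non-zero image under some homomorphism $X\to Y$. It is \emph{generated} by $Y$ if it is a quotient of some $Y^a$, that is, if $X^*$ is cogenerated by $Y^*$.

\section{Cut-and-project schemes and sets}

We keep the conventions of~\cite{MMP}. A \emph{cut-and-project scheme} is given by a lattice $\L\subset\R^s=\R^n\oplus\R^{s-n}$ and the coordinate projections $\pi_\parallel$ onto the physical space $\R^n$ and $\pi_\perp$ onto the internal space $\R^{s-n}$.

\begin{definition}
The scheme is \emph{non-degenerate} if $\pi_\parallel$ is injective on $\L$, \emph{aperiodic} if $\pi_\perp$ is injective on $\L$, and \emph{irreducible} if $\pi_\perp(\L)$ is dense in $\R^{s-n}$. It is \emph{generic} if it has all three properties. A \emph{cut-and-project set} is a set
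\[
\Sigma(\Omega)=\{\pi_\parallel(l): l\in\L,\ \pi_\perp(l)\in\Omega\},
\]
where the scheme is generic and the window $\Omega$ is bounded with $\overline{\Omega^\circ}=\overline\Omega\neq\emptyset$.
\end{definition}

A subgroup of $\R^{s-n}$ fails to be dense exactly when some non-zero linear form takes integer values on it. Hence a scheme is irreducible if and only if no non-zero linear form with rational values on $\L$ vanishes on the physical space, cf.~\cite{Pleas}.

A \emph{Meyer set} is a relatively dense set $\Sigma\subset\R^n$ such that $\Sigma-\Sigma$ is uniformly discrete. For every non-degenerate irreducible scheme, aperiodic or not, $\Sigma(\Omega)$ is a Meyer set~\cite{Moody}. It generates the group $\pi_\parallel(\L)$. Indeed, by density, $\Sigma(\Omega)-\Sigma(\Omega)$ contains $\pi_\parallel(l)$ whenever $l\in\L$ and $\pi_\perp(l)$ lies in the neighbourhood $\Omega^\circ-\Omega^\circ$ of the origin, and these $l$ generate $\L$.

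We need the following result of Meyer, see~\cite{Moody} or~\cite[Theorem~1]{LeeMoody}.

\begin{prop}\label{p:lap}
The group $\Gamma$ generated by a Meyer set $\Sigma\subset\R^n$ is finitely generated. For every additive map $\iota:\Gamma\to\R^s$ there is a linear map $\ell:\R^n\to\R^s$ such that $\iota-\ell$ is bounded on $\Sigma$.
\end{prop}

The rank of $\Gamma$ is called the \emph{rank} of $\Sigma$.

\section{Self-similarities of a cut-and-project scheme}

\begin{definition}
The set $\A$ is a \emph{family of self-similarities} of a non-degenerate scheme if for every $A\in\A$ there is a linear map $A_W$ of the internal space $W=\R^{s-n}$ such that $(A\oplus A_W)\L\subset\L$.
\end{definition}

By non-degeneracy, $A_W$ is unique. Thus $W$ is a real representation, the rational span $M$ of $\L$ is an integral representation, and $M_\R=V\oplus W$. We call $M$ the \emph{type} of the scheme. Its dimension is $s$.

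The next proposition extends~\cite[Proposition~4.1]{MMP} to Meyer sets and to families.

\begin{prop}\label{p:split}
Let $\Sigma$ be a Meyer set with $A\Sigma\subset\Sigma$ for all $A\in\A$, and let $\Gamma$ be the group generated by $\Sigma$. Then $M=\Gamma\otimes\Q$ is an integral representation, and $M_\R\cong V\oplus W$ with $W$ bounded.

If $\Sigma$ is a cut-and-project set, then $\A$ is a family of self-similarities of its scheme, $M$ is the type of the scheme, and $W$ is its internal space.
\end{prop}

\begin{proof}
We have $A\Gamma\subset\Gamma$, so $M$ is integral. Let $\iota:\Gamma\to M_\R$ be the canonical map, and let $p:M_\R\to V$ be the linear map with $p\iota(x)=x$ for $x\in\Gamma$. Then $p$ is a homomorphism. Take $\ell:V\to M_\R$ from Proposition~\ref{p:lap} and put $x^\star=\iota(x)-\ell(x)$. The set $\Sigma^\star$ is bounded. For $x\in\Sigma$ we have
\[
x-p\ell(x)=p(x^\star),\qquad A_M\ell(x)-\ell(Ax)=(Ax)^\star-A_M(x^\star).
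\]
Both right-hand sides are bounded on $\Sigma$, and a linear map that is bounded on a relatively dense set is zero. Hence $p\ell$ is the identity, $\ell$ is a homomorphism, and $(Ax)^\star=A_M(x^\star)$.

It follows that $M_\R=\ell(V)\oplus W$ with $W=\ker p$, and that $x^\star$ is the component of $\iota(x)$ in $W$. As $\iota(\Sigma)$ spans $M_\R$, the set $\Sigma^\star$ spans $W$. Every product of the maps $A_W$ sends a basis chosen from $\Sigma^\star$ into the bounded set $\Sigma^\star$. So $W$ is bounded.

For a cut-and-project set, $\Gamma=\pi_\parallel(\L)\cong\L$ and $M_\R=\R^s$. Here $p=\pi_\parallel$, and we may take $\ell(x)=(x,0)$. This gives the last claim.
\end{proof}

This leads to the analogue of Question~\ref{q1} for schemes.

\begin{que}\label{q2}
When is $\A$ a family of self-similarities of a generic scheme? Which types, and which minimal dimension, can this scheme have?
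\end{que}

A necessary condition is that $V$ be a summand of $X_\R$ for an integral representation $X$. It can be expressed by the matrices themselves.

\begin{lem}\label{l:P1}
The following are equivalent.
\begin{itemize}
\item[(i)] $V$ is a summand of $X_\R$ for some integral representation $X$.
\item[(ii)] There are a number field $K\subset\R$ and a basis of $\R^n$ in which all $A\in\A$ have their entries in the ring of integers $\cO_K$.
\end{itemize}
\end{lem}

\begin{proof}
Under (ii), let $X$ be $K^n$ regarded as a rational representation. It has the invariant lattice $\cO_K^n$. The algebra $K\otimes_\Q\R$ has a direct factor $\R$ given by the inclusion $K\subset\R$, so $V$ is a summand of $X_\R$.

Assume (i), and let $\F$ be the field of real algebraic numbers. Let $Y$ be an indecomposable summand of $X_\F$. By the Frobenius theorem for real closed fields, $\End(Y)/\rad\End(Y)$ is $\F$, $\F(\sqrt{-1})$ or Hamilton's quaternions over $\F$. Each of these remains a division algebra over $\R$, so $Y_\R$ is indecomposable. By the Krull--Schmidt theorem, $V\cong eX_\R$ for an idempotent $e\in\End(X_\F)$. The entries of $e$ lie in a number field $K_0\subset\R$.

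Let $\Gamma\subset X$ be an invariant lattice. Then $P=e(\cO_{K_0}\Gamma)$ is an invariant, finitely generated $\cO_{K_0}$-module of rank $n$ which spans $eX_\R$. By Steinitz's theorem,
\[
P=\cO_{K_0}v_1\oplus\dots\oplus\cO_{K_0}v_{n-1}\oplus\mathfrak a v_n
\]
for a non-zero ideal $\mathfrak a$. Some power $\mathfrak a^q$ is generated by a number $a>0$. In the real field $K=K_0(a^{1/q})$ we have $\mathfrak a\cO_K=a^{1/q}\cO_K$. Thus the invariant module $\cO_KP$ is free with basis $v_1,\dots,v_{n-1},a^{1/q}v_n$, which proves (ii).
\end{proof}

\section{Conjugate summands and their multiplicities}\label{s:inv}

Suppose that $\A$ satisfies the conditions of Lemma~\ref{l:P1}. Let $N_1,\dots,N_r$ be the non-isomorphic indecomposable summands of the rational representation $K^n$, let $\cC_j$ and $i_j$ be the class and the index of $N_j$, and put
\[
G=N_1\oplus\dots\oplus N_r .
\]
The representation $G$ is integral. Since $K^n\otimes_\Q\C$ is a direct sum of conjugates of $V_\C$, one of which is $V_\C$ itself, $\bigcup_j\cC_j$ is exactly the set of algebraic conjugates of the indecomposable summands of $V_\C$. In particular, by Lemma~\ref{l:descent}, the $N_j$ do not depend on the choice of $K$ or of the basis. For $U\in\cC_j$, let $m(U)\geq0$ be the multiplicity of $U$ in $V_\C$.

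\begin{definition}
The representation $N_j$ is \emph{essential} if it is not cogenerated by $\bigoplus_{l\neq j}N_l$.
\end{definition}

We put
\begin{equation}\label{eq:hk}
h_j=\Big\lceil\frac{1}{i_j}\max_{U\in\cC_j}m(U)\Big\rceil,\qquad
k_j=\begin{cases}
h_j+1&\text{if $N_j$ is essential and}\\
&m(U)=h_ji_j\text{ for all }U\in\cC_j,\\
h_j&\text{otherwise.}
\end{cases}
\end{equation}
Thus $k_j$ is the least integer $k$ such that $ki_j\geq m(U)$ for all $U\in\cC_j$, with at least one strict inequality if $N_j$ is essential. Finally, let
\begin{equation}\label{eq:smin}
M_{\min}=\bigoplus_{j=1}^rN_j^{\,k_j},\qquad s_{\min}=\sum_{j=1}^rk_j\dim_\Q N_j .
\end{equation}

The following lemma is a form of the uniqueness of minimal cocovers due to Auslander and Smal\o~\cite{AS}. We include the short proof.

\begin{lem}\label{l:ess}
\begin{itemize}
\item[(i)] $G$ is cogenerated by the direct sum of the essential $N_j$.
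\item[(ii)] If $X$ is cogenerated by $G$ and $G$ is cogenerated by $X$, then every essential $N_j$ is a summand of $X$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathfrak r=\rad\End(G)$ and $S_j=\{x\in N_j:\mathfrak rx=0\}$. Given a non-zero $x\in G$, take the largest $t\geq0$ with $\mathfrak r^tx\neq0$, where $\mathfrak r^0=\End(G)$. Choose $\varphi\in\mathfrak r^t$ with $\varphi(x)\neq0$. After composing with a projection we may assume that $\varphi(x)\in N_l$ for some $l$, and then $\varphi(x)\in S_l$. Hence $G$ is cogenerated by the sum of those $N_l$ for which $S_l\neq0$.

In particular, $N_j$ is not essential if $S_j=0$. If $S_j\neq0$, then $N_j$ is essential, because every homomorphism $N_j\to N_l$ with $l\neq j$ vanishes on $S_j$. This proves (i).

For (ii), take a non-zero $x\in S_j$. There are homomorphisms $\varphi:N_j\to X$ and $\psi:X\to N_l$ with $\psi\varphi(x)\neq0$. Then $\psi\varphi\notin\mathfrak r$, so $\psi\varphi$ is an isomorphism, and $N_j$ is a summand of $X$.
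\end{proof}

\section{Construction of generic schemes}

Let $M$ be an integral representation with an invariant lattice $\Gamma$, and suppose that $M_\R\cong V\oplus W$. Every isomorphism $\phi:M_\R\to V\oplus W$ defines a scheme with lattice $\L=\phi(\Gamma)$, which is mapped into itself by all $A\oplus A_W$. Conversely, every scheme of type $M$ arises in this way. We now determine when $\phi$ can be chosen so that the scheme is generic.

For a summand $Y$ of $M_\R$, let $\widehat Y$ be the direct sum of those indecomposable rational representations, each taken once, whose class contains a summand of $Y_\C$. By Lemma~\ref{l:descent}, $\widehat Y$ is a summand of $M$. Note that $\widehat V=G$.

\begin{lem}\label{l:sep}
Let $M$ be a rational representation, $Y$ a summand of $M_\R$, and $x\in M$. Some homomorphism $M_\R\to Y$ is non-zero at $x$ if and only if some homomorphism $M\to\widehat Y$ is non-zero at $x$.
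\end{lem}

\begin{proof}
The representation $Y_\C$ embeds into a power of $\widehat Y_\C$, and every homomorphism $M_\C\to\widehat Y_\C$ is a linear combination of rational ones. This proves the direct implication.

Conversely, suppose that $x$ has a non-zero image in an indecomposable summand $N$ of $\widehat Y$. Then $\psi(x)\neq0$ for some homomorphism $\psi:M_\C\to U$ with $U$ in the class of $N$. By Lemma~\ref{l:class}, some conjugate $U^\gamma$ is a summand of $Y_\C$. Apply $\gamma$ to the matrix of $\psi$, written using a basis of $M$. This gives a homomorphism $M_\C\to U^\gamma\subset Y_\C$ which is non-zero at $x$, because $x$ has rational coordinates. Its real part or its imaginary part is the required map.
\end{proof}

\begin{prop}\label{p:generic}
For every isomorphism $\phi:M_\R\to V\oplus W$, the following hold.
\begin{itemize}
\item[(i)] If the scheme is non-degenerate, then $M$ is cogenerated by $G$.
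\item[(ii)] If the scheme is aperiodic, then $M$ is cogenerated by $\widehat W$.
\item[(iii)] If the scheme is irreducible, then $M$ is generated by $G$.
\end{itemize}
Moreover, there is one $\phi$ for which all three converse implications hold.
\end{prop}

\begin{proof}
Fix one identification $M_\R=V\oplus W=\R^s$. The isomorphisms $\phi$ are then the invertible elements $g\in\End(M_\R)$. The scheme with lattice $g\Gamma$ is
\begin{align*}
\text{non-degenerate}&\iff\pi_\parallel g(x)\neq0\ \text{ for all non-zero }x\in M,\\
\text{aperiodic}&\iff\pi_\perp g(x)\neq0\ \text{ for all non-zero }x\in M,\\
\text{irreducible}&\iff\xi g^{-1}|_V\neq0\ \text{ for all non-zero }\xi\in M^*.
\end{align*}
The maps $\pi_\parallel g$, $\pi_\perp g$ and $\xi\mapsto\xi g^{-1}|_V$ are homomorphisms $M_\R\to V$, $M_\R\to W$ and $M_\R^*\to V^*$. Also $\widehat{V^*}=G^*$. So (i)--(iii) follow from Lemma~\ref{l:sep}, applied to $M$ and to $M^*$.

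For the converse, let $g_1,\dots,g_q$ be a basis of $\End(M)$, and put $g(t)=\sum_\nu t_\nu g_\nu$ for $t\in\R^q$. These are all the endomorphisms of $M_\R$, so the polynomial $\det g(t)$ is non-zero.

Every homomorphism $M_\R\to V$ has the form $\pi_\parallel g(t)$. If $M$ is cogenerated by $G$, Lemma~\ref{l:sep} therefore shows that the polynomial map $t\mapsto\pi_\parallel g(t)x$ is non-zero for each non-zero $x\in M$. The same holds for $t\mapsto\pi_\perp g(t)x$ if $M$ is cogenerated by $\widehat W$.

Suppose that $M$ is generated by $G$, and let $\xi\in M^*$ be non-zero. Every homomorphism $M_\R^*\to V^*$ is the transpose of $b|_V$ for some $b\in\End(M_\R)$. By Lemma~\ref{l:sep}, $\xi b|_V\neq0$ for some $b$. We may take $b$ invertible, since invertible endomorphisms are dense. The polynomial map $t\mapsto\xi\adj(g(t))|_V$, where $\adj$ denotes the adjugate, is then non-zero at the point where $g(t)=b^{-1}$.

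All these polynomial maps have their coefficients in the countable field $\F$ generated by the coordinates in $\R^s$ of a basis of $M$. Choose $t_1,\dots,t_q\in\R$ algebraically independent over $\F$. Then none of the non-zero maps above vanishes at $t$, and $g(t)$ has the required properties.
\end{proof}

Parameters that are independent over a suitable field are also used in~\cite[Section~12]{MMP}, for one particular family of deformations of the lattice. Here they range over the whole of $\End(M_\R)$.

\section{Answer to Question~\ref{q2}}

\begin{thm}\label{t:scheme}
The set $\A$ is a family of self-similarities of a generic scheme if and only if it satisfies the conditions of Lemma~\ref{l:P1}. In that case the types of such schemes are exactly the representations
\[
M_{\min}\oplus E,
\]
where $E$ is any rational representation, possibly zero, that is both generated and cogenerated by $G$. In particular, the minimal dimension of the lattice is $s_{\min}$.
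\end{thm}

\begin{proof}
Let $M$ be the type of a generic scheme, with $M_\R=V\oplus W$. Then Lemma~\ref{l:P1}(i) holds. By Proposition~\ref{p:generic}, $M$ is generated and cogenerated by $G$, and is cogenerated by $\widehat W$. Both $G$ and $\widehat W$ are summands of $M$, so each of them is cogenerated by the other. By Lemma~\ref{l:ess}(ii), every essential $N_j$ is a summand of $\widehat W$.

Let $c_j$ be the multiplicity of $N_j$ in $M$. The multiplicity of $U\in\cC_j$ in $W_\C$ is $c_ji_j-m(U)$. It is non-negative for every $U\in\cC_j$, and it is positive for some $U\in\cC_j$ if $N_j$ is essential. Hence $c_j\geq k_j$, that is, $M\cong M_{\min}\oplus E$. As a summand of $M$, the representation $E$ is generated and cogenerated by $G$.

Conversely, assume the conditions of Lemma~\ref{l:P1}. As $k_ji_j\geq m(U)$ for all $U\in\cC_j$, Lemma~\ref{l:descent}(ii) gives
\begin{equation}\label{eq:Wmin}
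(M_{\min})_\R\cong V\oplus W_{\min},
\end{equation}
where $U\in\cC_j$ has multiplicity $k_ji_j-m(U)$ in $(W_{\min})_\C$. Let $E$ be as in the statement. Put $M=M_{\min}\oplus E$ and $W=W_{\min}\oplus E_\R$. Then $M$ is generated and cogenerated by $G$, and in particular it is integral. By the choice of $k_j$, every essential $N_j$ is a summand of $\widehat W$. By Lemma~\ref{l:ess}(i), $G$ is cogenerated by $\widehat W$, and hence so is $M$. Proposition~\ref{p:generic} now provides a generic scheme of type $M$.
\end{proof}

\section{Answer to Question~\ref{q1}}

We use the notation of Section~\ref{s:inv}, which is available as soon as the first condition below holds.

\begin{thm}\label{t:main}
Let $\A$ be any non-empty set of real $n\times n$ matrices. There is a cut-and-project set $\Sigma$ with $A\Sigma\subset\Sigma$ for all $A\in\A$ if and only if the following hold.
\begin{itemize}
\item[$(\fP1)$] In some basis of $\R^n$, all entries of all $A\in\A$ are algebraic integers of one real number field.
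\item[$(\fP2)$] If $U\in\cC_j$ is unbounded, then $i_j$ divides $m(U)$, and $m(U)\geq m(U')$ for all $U'\in\cC_j$.
\item[$(\fP3)$] If $U\in\cC_j$ is unbounded and $N_j$ is essential, then $m(U)>m(U')$ for some $U'\in\cC_j$.
\end{itemize}
In that case the minimal dimension of the lattice is the number $s_{\min}$ given by~\eqref{eq:hk} and~\eqref{eq:smin}. The types that occur are exactly the $M_{\min}\oplus E$, where $E$ is finite and is generated and cogenerated by $G$. For each of them the window can be chosen convex and symmetric.
\end{thm}

Omitting the last condition gives the answer for Meyer sets.

\begin{thm}\label{t:meyer}
There is a Meyer set $\Sigma$ with $A\Sigma\subset\Sigma$ for all $A\in\A$ if and only if $(\fP1)$ and $(\fP2)$ hold. The minimal rank of such a set is $\sum_jh_j\dim_\Q N_j$.
\end{thm}

We prove the two theorems together.

\subsection{Auxiliary facts}

Assume $(\fP1)$. By~\eqref{eq:hk}, condition $(\fP2)$ says that $m(U)=h_ji_j$ for every $j$ and every unbounded $U\in\cC_j$. Condition $(\fP3)$ adds that $k_j=h_j$ whenever $\cC_j$ contains an unbounded member. Since $m(U)\leq h_ji_j\leq k_ji_j$, the two conditions together say that $m(U)=k_ji_j$ for all unbounded $U\in\cC_j$. By~\eqref{eq:Wmin},
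\begin{equation}\label{eq:equiv}
(\fP2)\text{ and }(\fP3)\text{ hold}\iff W_{\min}\text{ is bounded}.
\end{equation}

\begin{lem}\label{l:window}
Let $\A$ be a family of self-similarities of a non-degenerate scheme whose internal space $W$ is bounded. Then there is a compact convex symmetric window $\Omega$ with non-empty interior such that $A\Sigma(\Omega)\subset\Sigma(\Omega)$ for all $A\in\A$.
\end{lem}

\begin{proof}
Put $\|y\|=\sup_B|By|$, where $B$ runs over the identity and all products of the maps $A_W$. This is a norm on $W$ with $\|A_Wy\|\leq\|y\|$. Let $\Omega$ be its closed unit ball. If $(x,y)\in\L$ and $y\in\Omega$, then $(Ax,A_Wy)\in\L$ and $A_Wy\in\Omega$.
\end{proof}

\subsection{Necessary condition}

Let $\Sigma$ be a Meyer set with $A\Sigma\subset\Sigma$ for all $A\in\A$, and take $M$ and $W$ from Proposition~\ref{p:split}. Lemma~\ref{l:P1} gives $(\fP1)$. If $c_j$ is the multiplicity of $N_j$ in $M$, then $c_ji_j\geq m(U)$ for all $U\in\cC_j$. Equality holds for unbounded $U$, because such a $U$ is not a summand of $W_\C$. This proves $(\fP2)$. Moreover $c_j\geq h_j$, so the rank of $\Sigma$ is at least $\sum_jh_j\dim_\Q N_j$.

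If $\Sigma$ is a cut-and-project set, then Theorem~\ref{t:scheme} gives $M\cong M_{\min}\oplus E$, with $E$ generated and cogenerated by $G$. By cancellation, $W\cong W_{\min}\oplus E_\R$. Thus $W_{\min}$ is bounded, and $(\fP3)$ follows from~\eqref{eq:equiv}. The representation $E$ is bounded and integral, hence finite.

\subsection{Sufficient condition}

Assume $(\fP1)$--$(\fP3)$, and let $E$ be as in Theorem~\ref{t:main}, for instance $E=0$. Theorem~\ref{t:scheme} provides a generic scheme of type $M_{\min}\oplus E$. Its internal space $W_{\min}\oplus E_\R$ is bounded by~\eqref{eq:equiv}, and Lemma~\ref{l:window} gives the window. This proves Theorem~\ref{t:main}.

Assume only $(\fP1)$ and $(\fP2)$, and put $M=\bigoplus_jN_j^{\,h_j}$. By Lemma~\ref{l:descent}(ii), $M_\R\cong V\oplus W$, and $W$ is bounded by $(\fP2)$. If $W=0$, an invariant lattice of $M$ is the required Meyer set. Otherwise, since $M$ is generated and cogenerated by $G$, Proposition~\ref{p:generic} gives a non-degenerate irreducible scheme of type $M$. Lemma~\ref{l:window} then gives an invariant Meyer set of rank $\dim_\Q M$. This proves Theorem~\ref{t:meyer}.\qed

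\subsection{Consequences of Theorem~\ref{t:main}}

We begin with one matrix. Let $m_A(\lambda,k)$ be the number of blocks $J_k(\lambda)$ in the complex Jordan form of $A$. If the eigenvalues of $A$ are algebraic, write the minimal polynomial of $A$ over $\Q$ as $\prod_ff^{\kappa_f}$, with distinct monic irreducible $f\in\Q[z]$. Then $\kappa_f$ is the largest size of a block whose eigenvalue is a root of $f$.

\begin{thm}\label{t:jordan}
An arbitrary matrix $A\in\R^{n\times n}$ is a self-similarity of a cut-and-project set if and only if the following hold.
\begin{itemize}
\item[(i)] The eigenvalues of $A$ are algebraic integers.
\item[(ii)] Let $\mu$ be a root of a factor $f$ and let $k\geq1$. If $|\mu|>1$, or if $|\mu|=1$ and $k\geq2$, then $m_A(\mu,k)\geq m_A(\nu,k)$ for every root $\nu$ of $f$.
\item[(iii)] For $k=\kappa_f$, the inequality in (ii) is strict for at least one $\nu$.
\end{itemize}
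It is a self-similarity of a Meyer set if and only if (i) and (ii) hold. Under (i)--(iii), the minimal dimension of the lattice is
\[
s_{\min}=\sum_f\deg f\,\Big(\delta_f\kappa_f+\sum_{k=1}^{\kappa_f}k\max_{f(\nu)=0}m_A(\nu,k)\Big),
\]
where $\delta_f=1$ if $m_A(\nu,\kappa_f)$ is the same for all roots $\nu$ of $f$, and $\delta_f=0$ otherwise. The possible dimensions are the numbers $s_{\min}+\sum_f a_f\deg f$ with integers $a_f\geq0$, where the sum runs over the factors $f$ that are cyclotomic or equal to $z$.
\end{thm}

\begin{proof}
The indecomposable rational representations are the modules $N_{f,k}=\Q[z]/(f^k)$. Such a module has dimension $k\deg f$ and index $1$, and its class consists of the blocks $J_k(\nu)$ with $f(\nu)=0$. Condition $(\fP1)$ clearly implies (i). Under (i), $V$ is a summand of the real extension of a direct sum of integral modules $N_{f,k}$, by Lemma~\ref{l:descent}(ii). So $(\fP1)$ holds by Lemma~\ref{l:P1}.

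The block $J_k(\mu)$ is unbounded exactly in the cases listed in (ii). For $k\leq l$, the module $N_{f,k}$ is both a submodule and a quotient of $N_{f,l}$. For $k>l$ it is not cogenerated by modules annihilated by $f^l$, and there are no non-zero homomorphisms between modules with different $f$. Hence the essential modules are the $N_{f,\kappa_f}$, and the modules generated and cogenerated by $G$ are the sums of $N_{f,k}$ with $k\leq\kappa_f$. Finally, $N_{f,k}$ is finite exactly when $f=z$, or $f$ is cyclotomic and $k=1$. It remains to apply Theorems~\ref{t:main} and~\ref{t:meyer}.
\end{proof}

In the examples, $\tau=\frac12(1+\sqrt5)$, and a prime denotes conjugation in $\Q(\tau)$.

\begin{example}
For $\eta>1$, the block $J_2(\eta)$ is a self-similarity of a cut-and-project set exactly when $\eta$ is an irrational Pisot number. Salem numbers, which are admissible for scalings, are excluded.

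The matrix $J_2(\tau)\oplus(\tau')$ satisfies the condition of~\cite{MMP} on algebraic multiplicities. It violates (ii) for $k=1$, so it preserves no Meyer set.

The matrix $\diag(\tau,\tau')$ violates (iii). Nevertheless $J_2(\tau)\oplus\diag(\tau,\tau')$ is a self-similarity of a cut-and-project set, with $s_{\min}=6$, because the blocks of size $1$ are no longer essential.
\end{example}

\begin{coro}\label{c:rigid}
Suppose that some product of matrices from $\A$ has no eigenvalue equal to zero or to a root of unity; an expanding product is an example. Then every cut-and-project set with self-similarities $\A$ comes from a scheme of type $M_{\min}$, and so of dimension exactly $s_{\min}$.
\end{coro}

\begin{proof}
The eigenvalues of this product on $E\subset G^a$ are conjugates of its eigenvalues on $V$. On a finite representation every eigenvalue is zero or a root of unity. Hence $E=0$.
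\end{proof}

\begin{example}\label{ex:group}
Let $\A$ be a finite group. By Maschke's theorem, $V$ is a summand of a power of the regular representation, so $(\fP1)$ holds. Every $U\in\cC_j$ is finite, so $(\fP2)$ and $(\fP3)$ are vacuous. The $N_j$ are irreducible, hence essential, and $i_j$ is the Schur index. Thus~\eqref{eq:smin} gives the minimal dimension from the character of $V$ and the Schur indices. For the icosahedral group in $\R^3$ one finds $s_{\min}=6$.

For finite semigroups, $(\fP1)$ can fail. The matrices $A=J_2(0)$ and $tA$ generate a semigroup with at most three elements, but they satisfy $(\fP1)$ only if $t$ is algebraic.
\end{example}

\begin{example}\label{ex:quat}
Let $\A$ consist of
\[
A_1=\begin{pmatrix}\sqrt\tau&0\\0&-\sqrt\tau\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
We have $A_1^2=\tau I$, $A_2^2=-I$ and $A_1A_2=-A_2A_1$. Every product is $\pm\tau^k$, $k\geq0$, times one of $I,A_1,A_2,A_1A_2$. By Theorem~\ref{t:jordan}, each product is a self-similarity of some cut-and-project set.

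The matrices generate a quaternion algebra $H$ over $\Q(\tau)$. Since $-1<\tau'<0$, the embedding $\tau\mapsto\tau'$ turns $H$ into Hamilton's quaternions, and $A_1,A_2$ into quaternions of norm at most $1$. So $H$ is a division algebra, and $G=N_1=H$ has dimension $8$ and index $2$. Its class consists of the unbounded $U=V_\C$ and one bounded conjugate. As $m(U)=1$ is odd, $(\fP2)$ fails, and no Meyer set in $\R^2$ has both $A_1$ and $A_2$ as self-similarities. For $A_1\oplus A_1$ and $A_2\oplus A_2$ we have $m(U)=2$, and there is a cut-and-project set in $\R^4$, with $s_{\min}=8$.
\end{example}

\section{Undecidability for pairs of matrices}

For one matrix with algebraic entries, Theorem~\ref{t:jordan} is a finite test. There is no such test for two matrices. We reduce from the mortality problem: by a theorem of Paterson~\cite{Paterson}, no algorithm decides whether some product of given matrices $T_1,\dots,T_p\in\Z^{3\times3}$, with repetitions allowed, is zero. The device of adding a matrix of rank one to a bounded family is taken from Blondel and Tsitsiklis~\cite{BT}, who proved that boundedness of products of rational matrices is undecidable.

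\begin{thm}\label{t:undec}
No algorithm decides whether two given square matrices of the same size with entries in $\Z[\tau]$ are self-similarities of a common cut-and-project set. The same holds for Meyer sets.
\end{thm}

\begin{proof}
Let $T_1,\dots,T_p\in\Z^{3\times3}$. For a word $w$ of length $|w|\geq0$ over $\{1,\dots,p\}$, let $T_w$ be the corresponding product, and let $\rho(w)$ be the sum of the squares of its entries. With $u=\sum_{j=1}^3e_j\otimes e_j$ we have $\rho(w)=u^\top(T_w\otimes T_w)u$. Compute $\varepsilon=\tau^{-q}\in\Z[\tau]$ such that $\varepsilon\leq\frac13$ and $\varepsilon\|T_a\|^2\leq1$ for all $a$, in the Euclidean operator norm. Then $\varepsilon^{|w|}\rho(w)\leq3$.

Define $11\times11$ matrices over $\Z[\tau]$ by
\[
P_a=\diag(1,\varepsilon,\varepsilon\,T_a\otimes T_a)\quad(1\leq a\leq p),\qquad P_0=xy^\top,
\]
where $x^\top=(1,1,u^\top)$ and $y^\top=(1,\varepsilon,-\varepsilon u^\top)$. For every word $w$ over $\{1,\dots,p\}$ we have $\|P_w\|\leq1$ and
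\[
\theta(w):=y^\top P_wx=1+\varepsilon^{|w|+1}\big(1-\rho(w)\big).
\]
Thus $0\leq\theta(w)\leq1$ if $T_w\neq0$, and $1<\theta(w)<2$ if $T_w=0$.

Let $B_1,B_2$ be matrices with $(p+1)\times(p+1)$ blocks of size $11$. The matrix $B_1$ has identity blocks just below the diagonal, $B_2$ has first block row $(P_0,\dots,P_p)$, and all other blocks are zero. For $0\leq a\leq p$, the only non-zero block row of $B_2B_1^a$ is the first one, which equals $(P_a,\dots,P_p,0,\dots,0)$. It follows that every block of a product of $B_1$ and $B_2$ is zero, the identity, or a product of the $P_a$. It also follows that $B_2B_1^{a_1}\cdots B_2B_1^{a_l}$ has the same non-zero eigenvalues as $P_{a_1}\cdots P_{a_l}$, with the same multiplicities. Put $A_1=B_1'$ and $A_2=B_2'$, conjugating entrywise, and let $n=11(p+1)$.

Suppose that no $T_w$ is zero. For $l\geq1$,
\[
P_{w_0}P_0P_{w_1}P_0\cdots P_0P_{w_l}=\theta(w_1)\cdots\theta(w_{l-1})\,P_{w_0}P_0P_{w_l}.
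\]
So the products of the $P_a$ are bounded, and so are the products of $B_1$ and $B_2$. The lattice $\{(v,v'):v\in\Z[\tau]^n\}$ defines a generic scheme and is mapped into itself by $A_1\oplus B_1$ and $A_2\oplus B_2$. By Lemma~\ref{l:window}, $A_1$ and $A_2$ are self-similarities of a common cut-and-project set.

Suppose that $T_w=0$. The matrix $P_wP_0$ has rank one and trace $\theta(w)$. Hence some product $A$ of $A_1$ and $A_2$ has $\theta(w)'$ as its only non-zero eigenvalue. The algebraic integer $\theta(w)\in(1,2)$ is irrational, so it differs from $\theta(w)'$ and is not an eigenvalue of $A$. This violates Theorem~\ref{t:jordan}(ii), and no Meyer set has $A$ as a self-similarity.

An algorithm for either problem would therefore decide mortality.
\end{proof}

\section{Comments}

If $A$ is non-singular and diagonalizable, then every $\kappa_f$ equals $1$, and Theorem~\ref{t:jordan} reduces to the criterion and the dimension formula of~\cite[Section~13]{MMP}. For $A=\eta I$ with $\eta>1$, Theorem~\ref{t:meyer} reduces to Meyer's theorem on Pisot and Salem numbers. Example~\ref{ex:group} recovers the existence of cut-and-project sets with a given finite symmetry group~\cite{Pleas}, together with the minimal dimension. Example~\ref{ex:quat} shows that the answer for a family does not follow from the answers for the individual elements of the semigroup it generates.

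The lattice of minimal dimension is obtained explicitly: one decomposes $K^n$ over $\Q$, forms $M_{\min}$, and applies the map $g(t)$ from the proof of Proposition~\ref{p:generic}. The window may be any ball centred at the origin for the norm of Lemma~\ref{l:window}. For all but countably many radii its boundary misses $\pi_\perp(\L)$. If $\A$ is closed under inverses, the inclusions $A\Sigma\subset\Sigma$ are equalities.

Model sets with an arbitrary locally compact abelian internal group are Meyer sets~\cite{Moody}, and the sets constructed for Theorem~\ref{t:meyer} are model sets. Hence $(\fP1)$ and $(\fP2)$ also characterize the families that preserve some model set, if periods are allowed.

We have treated linear maps only. For a family of affine maps, such as those in~\cite{BM}, the translation parts impose further conditions, which are not determined here.

\end{document}
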